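\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\cS}{{\cal S}}
\newcommand{\cE}{{\cal E}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\bf MINIMAX REGRET RATES FOR SEQUENTIAL CONTROL PROBLEMS\\ WITH IRREVERSIBLE MOVES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

A finite Markov decision process is controlled for $T$ steps. Its rewards, and possibly its transition probabilities, depend on an unknown parameter. Some moves cannot be undone, so the controller must decide how much to learn before giving up an option for good. We show that the minimax regret is determined, within a factor of order $\log T$, by a deterministic problem about nested sets of parameter values. No communication or identifiability condition is imposed. For linear models with known transitions we find all possible rates. Either the regret is bounded, or it is $T^\alpha$ up to a logarithmic factor, where $\alpha$ is one of $1,2/3,4/7,8/15,\ldots$ or their limit $1/2$. As an application, we find the exponent for multi-armed bandits with a switching budget, for every budget and every matrix of switching costs. This closes the gap left by Simchi-Levi and Xu.

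\section{Introduction}

Suppose that a system moves among finitely many states under our control. Each action earns a reward and returns a noisy signal, and both depend on an unknown parameter $\theta$. The states fall into groups. We can travel freely within a group, but once we leave it we may be unable to come back. Jobs with precedence relations have this structure. So do bandits with a limited budget for switching, since the amount spent can be made part of the state. We ask how fast the smallest worst-case regret grows with the horizon $T$.

Two difficulties arise. First, the amount that we can afford to learn from an action depends on how suboptimal it is, and this is known only as accurately as earlier groups allowed. Secondly, the best route through the groups depends on what is observed along the way. We deal with both by means of trees of nested parameter sets, which we call obstructions. They yield three results.
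\begin{itemize}
\item For an arbitrary parameter space, obstructions determine the minimax regret within a factor of order $\log T$ (Theorems 1 and 2).
\item For linear models with known transitions, the regret is bounded, or its exponent is $1/2$, or its exponent is
\begin{equation}\label{alpha}
\alpha_m=\frac{1}{2-2^{-m}}\qquad\mbox{for some }m=0,1,2,\ldots.
\end{equation}
No pattern of irreversible moves produces any other exponent (Theorem 3).
\item For bandits with arbitrary switching costs, an explicit recursion gives the budgets at which the exponent changes (Theorem 4).
\end{itemize}

With a single state, our problem is a partial monitoring game. Finite games have one of the four exponents $0$, $1/2$, $2/3$ and $1$; see Bart\'ok et al.\ (2014) and Lattimore and Szepesv\'ari (2019). Kirschner, Lattimore and Krause (2023) proved this classification for linear games with finitely many actions. Regret bounds for Markov decision processes, such as those of Jaksch, Ortner and Auer (2010) and Ortner (2010), typically require the states to communicate. For arms that must be taken in a prescribed order, Hu and Wei (1989) and Chan, Fuh and Hu (2007) found the optimal logarithmic regret at a fixed parameter, under information conditions, in the manner of Lai and Robbins (1985).

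The exponents (\ref{alpha}) are known from particular models with unrelated arms. The sample sizes behind them were used by Cesa-Bianchi, Dekel and Shamir (2013). They are the optimal exponents for batched bandits (Perchet et al., 2016; Gao et al., 2019), and they appear in streaming bandits (Agarwal, Khanna and Patil, 2022). The work closest to ours is that of Simchi-Levi and Xu (2019, 2023), who asked how the minimax rate depends on a switching budget and on the switching costs. They found the exponent for unit costs, and for costs that depend only on the arm being left. For general symmetric costs their upper and lower bounds differ by a power of $T$ at some budgets, and general asymmetric costs were left open. We answer the question for all costs, with the number of arms fixed.

Section 2 sets up the model and defines obstructions. Section 3 gives the lower bound. In Section 4 we construct a matching strategy and state the classification. Switching budgets are treated in Section 5. Theorems 2--4 are proved in Section 6, and the Appendix proves Lemmas 1 and 2 and Theorem 1.

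\section{Preliminaries}

\subsection{The control problem}

Let $\cS$ be a finite set of states and $\cE$ a finite set of actions. Each action $e$ is available at one state $s(e)$, and each state has at least one action. The parameter $\theta$ lies in a known nonempty set $\Theta$. Playing $e$ earns the reward $r_e(\theta)$, reveals the signal $b_e(\theta)+\xi\in{\bf R}^d$, and moves the system to a state drawn from $p_e(\cdot\,;\theta)$. The noise vectors $\xi$ are independent standard normal vectors, independent of the transitions. States and signals are observed. Ordinary bandit feedback is the case $b_e=r_e$.

The initial state $s_1$ is fixed. A strategy $\phi$ chooses the action $e_t$ at the state $s_t$ from past observations. It may randomize and may depend on $T$. Condition A1 of Section 2.3 is assumed throughout. In particular, the support of $p_e$ does not depend on $\theta$, and all nonzero transition probabilities are at least $p_*>0$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $|\cS|,|\cE|,d$ and $p_*$, except in Theorems 3 and 4 and their proofs, where they may depend on the whole model.

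We use the decomposition into end components; see de Alfaro (1997). An {\it end component} is a nonempty set $D$ of actions such that these actions never lead out of $\{s(e):e\in D\}$, and any state of this set can be reached from any other by using them. Distinct maximal end components have disjoint sets of states. These sets, together with the remaining states taken singly, are the {\it groups}. An action is {\it internal} if it belongs to an end component, and is an {\it exit} otherwise. By internal actions we can reach any state of the current group in expected time at most $C$.

A {\it class} is an end component with exactly one action at each of its states. Thus a class is a recurrent class of a deterministic stationary policy. Every action $e$ of an end component $D$ belongs to a class contained in $D$. Indeed, play $e$ at $s(e)$, and at every other state of $D$ play an action of $D$ that can lead closer to $s(e)$. Then $s(e)$ is recurrent.

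\begin{lemma}
The following hold for every $\theta$ and every strategy, starting from any history.

{\rm (a)} Let $F\subset\cE$. Until an action outside $F$ is played, the expected number of plays of actions that lie in no end component contained in $F$ is at most $C$. In particular, the expected total number of exits played is at most $C$.

{\rm (b)} Let $e$ be internal and $n\ge1$. Let $\sigma$ be the first time at which all actions of some class containing $e$ have been played at least $n$ times. The expected number of plays of $e$ up to and including time $\sigma$ is at most $Cn$.
\end{lemma}

\subsection{The objective function}

Let $V_T(\theta)$ be the largest expected total reward in $T$ steps when $\theta$ is known. The regret and the minimax regret are
\[
R_T(\phi,\theta)=V_T(\theta)-E_\theta\sum_{t=1}^T r_{e_t}(\theta),\qquad
R_T^*=\inf_\phi\sup_{\theta\in\Theta}R_T(\phi,\theta).
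\]
Let $g(s,\theta)$ be the optimal long-run average reward from $s$. We use two standard facts (Puterman, 1994, Chapter 9). One deterministic stationary policy attains $g(s,\theta)$ at all states $s$, and $g(s(e),\theta)\ge\sum_s p_e(s;\theta)g(s,\theta)$ for every action $e$. By the second fact, $g$ has a constant value $g(G,\theta)$ on each group $G$.

For a class $v$ in $G$, let $r_v(\theta)$ be its stationary mean reward. The {\it gap} of a class $v$ in $G$ and the gap of an exit $e$ from $G$ are
\[
\Delta_v(\theta)=g(G,\theta)-r_v(\theta),\qquad
\Delta_e(\theta)=g(G,\theta)-\sum_s p_e(s;\theta)g(s,\theta).
\]
Both lie in $[0,1]$. The next lemma says that the gap of a class is paid while we follow it, whereas the gap of an exit is paid for all the remaining time.

\begin{lemma}
We have $|V_T(\theta)-Tg(s_1,\theta)|\le C$. There are numbers $a_e(\theta)\in[0,C]$, one for each internal action, such that for every class $v$
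\begin{equation}\label{av}
\Delta_v(\theta)\le\sum_{e\in v}a_e(\theta)\le C\Delta_v(\theta),
\end{equation}
and for every strategy
\begin{equation}\label{dec}
\Big|R_T(\phi,\theta)-E_\theta\sum_{t=1}^T L_t\Big|\le C,\qquad
L_t=\begin{cases}a_{e_t}(\theta)&\mbox{if $e_t$ is internal,}\\ (T-t)\Delta_{e_t}(\theta)&\mbox{if $e_t$ is an exit.}\end{cases}
\end{equation}
\end{lemma}

We call $L_t$ the {\it loss} at time $t$. It is nonnegative.

\subsection{The assumptions}

\begin{itemize}
\item[A1.] For all $e$ and $\theta$, $r_e(\theta)\in[0,1]$ and $b_e(\theta)\in[0,1]^d$. The support of $p_e(\cdot\,;\theta)$ does not depend on $\theta$, and every nonzero transition probability is at least $p_*$.
\item[A2.] The set $\Theta$ and the functions $r_e,b_e,p_e$ are semialgebraic.
\item[A3.] The set $\Theta$ is a compact convex polytope, $r_e$ and $b_e$ are affine in $\theta$, and $p_e$ does not depend on $\theta$.
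\end{itemize}

Theorems 1 and 2 need only A1. Condition A2 makes the regret grow like a power of $T$. Condition A3, which implies A2, restricts the power.

\subsection{Obstructions}

Let $m_e(\theta)=(b_e(\theta),p_e(\cdot\,;\theta))$ be the vector that can be estimated by playing $e$. For nonempty $K\subset\Theta$, write $\Delta_v(K)$ and $\Delta_e(K)$ for the suprema of the gaps over $K$, and put
\[
D_v(K)=\max_{e\in v}\ \sup_{\theta,\theta'\in K}\|m_e(\theta)-m_e(\theta')\|_\infty .
\]
Fix $\lambda>0$. We say that $K$ is {\it saturated} for the group $G$ if
\begin{equation}\label{sat}
\lambda D_v(K)^2\le\Delta_v(K)\qquad\mbox{for every class $v$ in $G$.}
\end{equation}
Think of $\lambda$ as the regret that we are willing to spend on learning. If we know only that $\theta\in K$, we can afford about $\lambda/\Delta_v(K)$ steps in $v$. Under (\ref{sat}), these steps are too few to tell the points of $K$ apart reliably. This comparison of loss with information is related to the modulus of continuity of Donoho and Liu (1991) and to the decision-estimation coefficient of Foster et al.\ (2021).

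Let $\eps>0$. A {\it $(\lambda,\eps)$-obstruction at $(G,K)$} is a finite rooted tree whose nodes $x$ carry a group $G_x$ and a nonempty set $K_x\subset\Theta$, with the following properties.
\begin{itemize}
\item[O1.] The root carries $G$ and a subset of $K$. If $y$ is a child of $x$, then $K_y\subset K_x$.
\item[O2.] $K_x$ is saturated for $G_x$, and $\Delta_v(K_x)>\eps$ for every class $v$ in $G_x$.
\item[O3.] For every exit $e$ from $G_x$, either $\Delta_e(K_x)>\eps$, or $x$ has a child $y$ such that $e$ leads to $G_y$ with positive probability.
\end{itemize}
When $(G,K)$ is not mentioned, $G$ is the group of $s_1$ and $K=\Theta$. Define
\begin{equation}\label{modulus}
\eps(\lambda)=\sup\{\eps>0:\mbox{ a $(\lambda,\eps)$-obstruction exists}\},\qquad\sup\emptyset=0.
\end{equation}
An obstruction remains one when $\lambda$ or $\eps$ is decreased. So $\eps(\lambda)$ is nonincreasing. Since a leaf has a class or an exit, $\eps(\lambda)\le1$.

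An obstruction with the fewest possible nodes is {\it reduced}, meaning that each node has at most $|\cE|$ children and no group occurs twice on a branch. Indeed, O3 requires at most one child for each exit. If a descendant $y$ of $x$ had $G_y=G_x$, we could replace the subtree at $x$ by the subtree at $y$, because $K_y\subset K_x$.

\medskip\noindent{\bf Example 1: A prescribed order.}
Two arms have means $(\mu_1,\mu_2)\in[0,1]^2$ and must be used in the order $1,2,1$. There are three states, each with a loop, and exits from the first to the second and from the second to the third. Let $\eta=\lambda^{-1/2}\le1$. Give the root the set $[0,\eta]\times[0,1]$, and give its only child the set $[0,\eta]\times\{\eta/2\}$. At the child, both staying and leaving have gap $\eta/2$. Hence $\eps(\lambda)\ge\lambda^{-1/2}/2$.

\medskip\noindent{\bf Example 2: A nonlinear signal.}
Take one state, three actions and $\Theta=[-1,1]$. The rewards are $1/2+\theta/4$, $1/2-\theta/4$ and $0$. The mean signals are $0$, $0$ and $(1+\theta^3)/2$. For small $\eps$, the gap conditions in O2 say that $K$ contains a point above $2\eps$ and a point below $-2\eps$. Saturation for the third action then shows that $\eps(\lambda)$ is of exact order $\lambda^{-1/6}$.

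\section{A lower bound for the minimax regret}

\begin{theorem}
Assume {\rm A1}. For all $T\ge1$ and $\lambda>0$,
\begin{equation}\label{lb}
R_T^*\ge c\min\{\lambda,\ T\eps(\lambda)\}-C.
\end{equation}
\end{theorem}

The proof follows an arbitrary strategy down an obstruction. At some node the strategy must either stay too long in a class or take a costly exit. We then choose a parameter value for which this decision is a mistake. As the sets are nested, that value was also hard to detect in all the earlier groups. Chan, Fuh and Hu (2007, Lemma 1) use a change of measure restricted to the groups already visited, at a fixed parameter. Here the reference parameter changes from one group to the next, and the alternative depends on the route.

\section{Construction of rate optimal strategies}

\subsection{Outline of the construction}

Fix $\lambda>0$ and $\eps>\eps(\lambda)$. Call $(G,K)$ {\it safe} if there is no $(\lambda,\eps)$-obstruction at $(G,K)$. The initial pair is safe, and a safe pair stays safe when $K$ shrinks.

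\begin{lemma}
Let $(G,K)$ be safe, with $K$ nonempty and saturated for $G$. Suppose that $\Delta_v(K)>\eps$ for every class $v$ in $G$. Then there is an exit $e$ from $G$ such that $\Delta_e(K)\le\eps$ and $(G',K)$ is safe for every group $G'$ to which $e$ can lead.
\end{lemma}

\noindent{\bf Proof.} Otherwise each exit with $\Delta_e(K)\le\eps$ can lead to a group $G'$ for which there is an obstruction at $(G',K)$. Attach these obstructions to a new root carrying $G$ and $K$. The result is an obstruction at $(G,K)$. $\Box$

\medskip
Our strategy keeps a confidence set and experiments until the set is saturated. It then either commits to a class or takes the exit given by Lemma 3. As in the testing stage of Chan, Fuh and Hu (2007), a group is left only after the parameter values for which leaving is costly have been rejected.

\subsection{The strategy}

Each play of $e$ gives an unbiased estimate of $m_e(\theta)$, namely the signal together with the indicator vector of the next state. Let $\widehat m_{e,j}$ be the mean of the first $j$ estimates, with coordinates rounded to the nearest multiple of $1/T$. The rounding leaves only countably many confidence sets, so no question of measurability arises. Put $\Lambda=8\log\{2(d+|\cS|)|\cE|T^2\}$. At any time, let
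\begin{equation}\label{conf}
K=\big\{\theta'\in\Theta:\ \|m_e(\theta')-\widehat m_{e,j}\|_\infty\le\sqrt{\Lambda/j}\ \mbox{ for all $\widehat m_{e,j}$ observed so far}\big\}.
\end{equation}
This set shrinks with time. Let $G$ be the current group. The strategy performs the following operations until time $T$, and plays arbitrarily if it finds $K$ empty.

\medskip\noindent 1. {\it Experimentation.} If $K$ is not saturated for $G$, select a class $v$ that violates (\ref{sat}). Let $i$ be the number of earlier selections of $v$. Move to $v$ by internal actions, and follow $v$ until each of its actions has been played $2^i$ more times. Return to step 1.

\medskip\noindent 2. {\it Commitment.} If $K$ is saturated and some class $v$ in $G$ has $\Delta_v(K)\le\eps$, move to $v$ by internal actions and follow it to the end.

\medskip\noindent 3. {\it Leaving the group.} Otherwise choose an exit $e$ as in Lemma 3. Move to $s(e)$ by internal actions, play $e$, and return to step 1.

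\medskip
By induction the pair $(G,K)$ is always safe, so step 3 is well defined.

\begin{theorem}
Assume {\rm A1} and let $T\ge2$. At every $\theta$, the regret of this strategy is at most $C\{(\lambda+1)\log T+T\eps\}$. Consequently
\begin{equation}\label{ub}
R_T^*\le C\{(\lambda+1)\log T+T\eps(\lambda)\}\qquad\mbox{for all }\lambda>0.
\end{equation}
The same bounds hold if the noise vectors of each action are independent and centered, with $1$-sub-Gaussian coordinates.
\end{theorem}

Put $M_T=\inf_{\lambda>0}\{\lambda+T\eps(\lambda)\}$. If $M_T>0$ and $\lambda=M_T/2$, then $T\eps(\lambda)\ge M_T/2$. So Theorems 1 and 2 give
\begin{equation}\label{both}
cM_T-C\le R_T^*\le C(M_T+1)\log T .
\end{equation}

\subsection{The possible rates}

We say that the problem has {\it exponent} $\alpha$ if, for all large $T$,
\begin{equation}\label{exponent}
cT^\alpha\le R_T^*\le CT^\alpha(\log T)^{1-\alpha}.
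\end{equation}
Define $\alpha_m$ by (\ref{alpha}), and let $\alpha_\infty=1/2$.

\begin{theorem}
{\rm (a)} Under {\rm A1} and {\rm A2}, either $R_T^*=O(\log T)$ or the problem has a rational exponent $\alpha\in(0,1]$.

{\rm (b)} Under {\rm A1} and {\rm A3}, either $R_T^*=O(1)$ or the problem has exponent $\alpha_m$ for some $m\in\{0,1,2,\ldots,\infty\}$.
\end{theorem}

\noindent{\bf Remark 1.} Every $\alpha_m$ occurs, by Theorem 4. Part (b) cannot be extended to A2, since Example 2 has exponent $6/7$.

\medskip\noindent{\bf Remark 2.} Under A3, any improvement in the order of the regret on one of the rates $T^{\alpha_m}$, $m<\infty$, yields the next rate. Regret $o(T)$ implies regret $O(T^{2/3}\log^{1/3}T)$, regret $o(T^{2/3})$ implies regret $O(T^{4/7}\log^{3/7}T)$, and so on.

\medskip\noindent{\bf Remark 3.} The results concern the dependence on $T$ in a fixed model. We have not optimized the constants, which grow rapidly with the size of the model, and we do not claim that step 3 can be computed efficiently. We also do not determine the exact power of the logarithm in (\ref{exponent}).

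\section{Examples: bandits with a switching budget}

\noindent{\bf Example 3: Arbitrary switching costs.}
There are $k\ge2$ arms, indexed by $[k]=\{1,\ldots,k\}$, with unknown means $\mu\in[0,1]^k$. Playing arm $j$ directly after arm $i$ costs $c_{ij}\in[0,\infty]$, where $c_{ii}=0$. The first arm is free, and the total cost must never exceed a budget $S\in[0,\infty)$. This is the model of Simchi-Levi and Xu (2023), with the means normalized to lie in $[0,1]$.

Take as states an initial state and the reachable pairs $(i,z)$, where $i$ is the last arm played and $z\le S$ is the amount spent. There are finitely many such pairs. An action that plays arm $j$ has $r_e=b_e=\mu_j$. Conditions A1 and A3 hold.

Let $\rho(i,j)$ be the least cost of a walk from $i$ to $j$. Let $H(i,j)$ be the least cost of such a walk that visits every arm. For $U\subset[k]$ and $\ell,i\in U$, define $F([k],\ell,i)=\rho(i,\ell)$ and, for $U\ne[k]$,
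\begin{equation}\label{F}
F(U,\ell,i)=\min_{j\notin U}\Big[\rho(i,j)+\max\big\{F(U\cup\{j\},\ell,j),\ F(U\cup\{j\},j,j)\big\}\Big].
\end{equation}
Here $U$ is the set of arms inspected, $\ell$ is the best of them, called the {\it leader}, and $i$ is our position. Then $F$ is the worst-case cost of inspecting the other arms and returning to the final leader. Put
\begin{equation}\label{Fm}
F_1(i)=F(\{i\},i,i),\qquad F_{m+1}(i)=\min_j\{H(i,j)+F_m(j)\},
\end{equation}
and let $S_0=0$ and $S_m=\min_iF_m(i)$ for $m\ge1$.

\begin{theorem}
For every cost matrix and every budget $S$, the problem has exponent $\alpha_{m(S)}$, where $m(S)=\sup\{m\ge0:S_m\le S\}$.
\end{theorem}

The lower bound holds for normal rewards and the upper bound for all $1$-sub-Gaussian rewards. So the theorem also gives the minimax rate over the sub-Gaussian class. For unit costs, $S_m=m(k-1)+1$ for $m\ge1$, and we recover the exponent found by Simchi-Levi and Xu.

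\medskip\noindent{\bf Example 4: A threshold strictly between the earlier bounds.}
For symmetric costs, let $H_0$ be the cost of a shortest Hamiltonian path. Simchi-Levi and Xu (2019, 2023) show that the exponent $\alpha_m$ is attainable with budget $mH_0+\max_{i,j}c_{ij}$, and that it requires budget $mH_0+\max_i\min_{j\ne i}c_{ij}$.

Take four arms with $c_{13}=c_{31}=2$, $c_{24}=c_{42}=3/2$, and all other switches of cost 1. The two budgets above are $3m+2$ and $3m+1$. We claim that
\[
S_m=3m+3/2\qquad(m\ge1).
\]
If the second arm inspected becomes the leader and remains so, we pay at least 1, followed by a closed tour of three arms. Every such tour costs at least $7/2$, so $F_1(i)\ge9/2$ for all $i$. The order $1,2,3,4$ costs 3, and the return costs at most $3/2$, so $F_1(1)=9/2$. Each earlier covering walk costs at least 3, and traversing this path back and forth attains that cost. This proves the claim, and shows that neither earlier bound is sharp.

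\section{Proofs of the regret rates}

For $\lambda\ge1$ and $r\ge0$, write $\eta_r=\lambda^{-(1-2^{-r})}$. Then
\begin{equation}\label{eta}
\eta_0=1,\qquad\eta_{r+1}=\sqrt{\eta_r/\lambda},\qquad 1/\lambda\le\eta_{r+1}\le\eta_r,
\end{equation}
and $\eta_{r+1}/\eta_r\to0$ as $\lambda\to\infty$.

\subsection{Proof of Theorem 2}

Fix $\theta$. The estimates of $m_e(\theta)$ have $1$-sub-Gaussian coordinates. So a given coordinate of the mean of $j$ estimates is in error by more than $\frac12\sqrt{\Lambda/j}$ with probability at most $2e^{-\Lambda/8}$. Rounding adds at most $1/(2T)\le\frac12\sqrt{\Lambda/j}$. By a union bound, the probability that $\theta$ ever leaves $K$ is at most $1/T$.

By (\ref{dec}), it suffices to bound the expected loss. From any history the expected remaining loss is at most $CT$, by Lemma 1(a). Hence everything begun after $\theta$ has left $K$ contributes at most $C$. Consider now the operations begun while $\theta\in K$.

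Suppose that step 1 selects $v$ after $i\ge1$ earlier selections. Each action of $v$ has been played at least $2^i-1$ times. By (\ref{conf}),
\[
\Delta_v(\theta)\le\Delta_v(K)<\lambda D_v(K)^2\le4\lambda\Lambda/(2^i-1).
\]
Thus the only indices $i$ that can occur for $v$ are those with $2^i-1\le T$ and $(2^i-1)\Delta_v(\theta)\le4\lambda\Lambda$. The operation spends expected time at most $C$ in reaching $v$, and at most $C2^i$ in $v$. By (\ref{av}), its conditional expected loss is at most $C+C2^i\Delta_v(\theta)$. Summing over the possible $i$ and over all classes gives at most $C(\log T+\lambda\Lambda)$.

Step 2 is performed at most once, and has expected loss at most $C+CT\eps$. Each performance of step 3 has conditional expected loss at most $C+T\eps$. By Lemma 1(a), the expected number of these is at most $C$. Adding the three contributions proves the first assertion. Letting $\eps\downarrow\eps(\lambda)$ gives (\ref{ub}). $\Box$

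\subsection{Semialgebraic parameter spaces}

We first describe obstructions by boundedly many real numbers. Take a reduced obstruction. For each node $x$ and each internal action $e$ of $G_x$, let $B_{x,e}$ be the smallest closed coordinate box containing $m_e(K_x)$. Replace $K_x$ by
\begin{equation}\label{box}
\{\theta\in\Theta:\ m_e(\theta)\in B_{y,e}\mbox{ for all $y\preceq x$ and all internal $e$ of $G_y$}\},
\end{equation}
where $y\preceq x$ means that $y$ is $x$ or an ancestor of $x$. The new sets are nested and contain the old ones. For each class $v$ in $G_x$, the number $D_v(K_x)$ is unchanged, and no supremum of a gap decreases. So O1--O3 still hold.

There are finitely many reduced trees labelled by groups. For each of them, the existence of suitable boxes is a first-order statement about $\lambda$ and $\eps$, with quantifiers over the endpoints of the boxes and over points of $\Theta$.

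Assume A2. Since the supports are fixed, the average reward of a deterministic stationary policy is a rational function of the rewards and transition probabilities. Hence $g$ and all gaps are semialgebraic. By the Tarski--Seidenberg theorem, $\eps(\lambda)$ is a semialgebraic function. Such a function either vanishes for large $\lambda$ or is asymptotic to a nonzero multiple of a rational power of $\lambda$, by its Puiseux expansion. See Bochnak, Coste and Roy (1998) for these facts.

In the first case, (\ref{ub}) with a fixed $\lambda$ gives $R_T^*=O(\log T)$. In the second, $\eps(\lambda)$ is of exact order $\lambda^{-\beta}$ for a rational $\beta\ge0$. Let $\alpha=1/(1+\beta)$. Taking $\lambda=T^\alpha$ in (\ref{lb}) and $\lambda=(T/\log T)^\alpha$ in (\ref{ub}) gives (\ref{exponent}). This proves Theorem 3(a). $\Box$

\subsection{Linear models}

The main step toward Theorem 3(b) is the next lemma. Its proof rests on the fact that linear inequalities can detect the order of widely separated scales, but not their sizes.

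\begin{lemma}
Assume {\rm A1} and {\rm A3}, and let $m\ge0$. Either $\eps(\lambda)\ge c\eta_m$ for all large $\lambda$, or $\eps(\lambda)\le C\eta_{m+1}$ for all large $\lambda$. The constants may depend on $m$.
\end{lemma}

\noindent{\bf Proof.} Put $q=m+3$ and $J=mq+1$. Consider sequences $1=\delta_0>\delta_1>\cdots>\delta_{J+q-1}>0$. Define a {\it $\delta$-obstruction} by O1, by O3 with $\eps=\delta_J$, and by the following substitute for O2.
\begin{itemize}
\item[O2$'$.] For each class $v$ in $G_x$ there is a $j\in\{0,\ldots,J-1\}$ such that $\Delta_v(K_x)>\delta_{j+1}$ and $D_v(K_x)\le\delta_{j+q}$.
\end{itemize}
The two notions are related as follows.
\begin{itemize}
\item[(i)] If $\delta_{j+q}\le\sqrt{\delta_{j+1}/\lambda}$ for all $j<J$, then every $\delta$-obstruction is a $(\lambda,\delta_J)$-obstruction.
\item[(ii)] If $\delta_{j+q}\ge\sqrt{\delta_j/\lambda}$ for all $j<J$, then every $(\lambda,\delta_J)$-obstruction is a $\delta$-obstruction.
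\end{itemize}
Statement (i) is immediate. For (ii), choose $j$ with $\delta_{j+1}<\Delta_v(K_x)\le\delta_j$ and apply (\ref{sat}).

The reduction of Section 2.4 and the replacement (\ref{box}) apply equally to $\delta$-obstructions. Under A3, each $g(s,\cdot)$ is the maximum of finitely many affine functions, so the gaps are piecewise affine. The existence of a $\delta$-obstruction is therefore a first-order statement about $\delta$ that involves only linear inequalities with fixed real coefficients. By Fourier--Motzkin elimination, it is equivalent to a Boolean combination of sign conditions on finitely many linear forms $\sum_{j\ge0}w_j\delta_j$. Constant terms are absorbed by $\delta_0=1$.

Call $\delta$ {\it separated} if $\delta_{j+1}\le\kappa\delta_j$ for all $j$. Fix $\kappa\in(0,1)$ so small that, on separated sequences, each of these forms that is not identically zero has the sign of its first nonzero coefficient. Then a $\delta$-obstruction exists either for all separated $\delta$ or for none.

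Suppose that it exists for all of them. Choose
\[
\delta_j=\kappa^u\eta_r,\qquad\mbox{where }j=r(q-1)+u,\quad0\le u<q-1.
\]
This sequence is separated for large $\lambda$. If $\delta_{j+1}=\kappa^u\eta_r$, then $\delta_{j+q}=\kappa^u\eta_{r+1}\le\sqrt{\delta_{j+1}/\lambda}$, so (i) applies. Since $J=m(q-1)+(m+1)$ and $m+1<q-1$, we obtain $\eps(\lambda)\ge\delta_J=\kappa^{m+1}\eta_m$.

Suppose that it exists for none. Choose
\[
\delta_j=\kappa^{-u}\eta_r,\qquad\mbox{where }j=rq-u,\quad0\le u<q.
\]
This sequence is also separated for large $\lambda$. Now $\delta_{j+q}=\kappa^{-u}\eta_{r+1}\ge\sqrt{\delta_j/\lambda}$. By (ii), there is no $(\lambda,\delta_J)$-obstruction. Since $J=(m+1)q-(q-1)$, we obtain $\eps(\lambda)\le\delta_J=\kappa^{1-q}\eta_{m+1}$. $\Box$

\begin{lemma}
Assume {\rm A1} and {\rm A3}. If $g(s_1,\cdot)$ is affine on $\Theta$, then $R_T^*=O(1)$. Otherwise $\eps(\lambda)\ge c/\lambda$ for all large $\lambda$.
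\end{lemma}

\noindent{\bf Proof.} Write $g=g(s_1,\cdot)$. Suppose that $g$ is affine, and take a deterministic stationary policy that is optimal at a relative interior point of $\Theta$. Its average reward is affine, is at most $g$, and equals $g$ at that point. Hence it equals $g$ on $\Theta$. Its expected total reward is $Tg(\theta)+O(1)$ uniformly in $\theta$, so its regret is bounded by Lemma 2.

Otherwise the convex piecewise affine function $g$ has a kink inside some segment. So there are $\theta_0$, $u$ and $\gamma>0$ such that, for all small $h>0$,
\[
g(\theta_0+hu)+g(\theta_0-hu)-2g(\theta_0)=\gamma h.
\]
Let $K=\{\theta_0\pm hu\}$, and choose a constant $B>0$ with $D_v(K)\le Bh$ for all $v$. Put $\eps=c_1h$ and $\lambda=c_1/(B^2h)$, with $c_1$ to be chosen. Then $\lambda D_v(K)^2\le\eps$.

Suppose that there is no $(\lambda,\eps)$-obstruction. Keep $K$ fixed, and proceed as follows. Commit to a class of the current group with $\Delta_v(K)\le\eps$ if there is one. If there is none, then $K$ is saturated, and we take the exit given by Lemma 3. As in Section 6.1, this strategy has regret at most $C(T\eps+1)$ at both points of $K$. It ignores the signals, so its expected reward is affine in $\theta$. Therefore
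\[
V_T(\theta_0+hu)+V_T(\theta_0-hu)-2C(T\eps+1)\le2V_T(\theta_0).
\]
Dividing by $T$ and letting $T\to\infty$ gives $\gamma h\le2Cc_1h$. This is false for $c_1<\gamma/(2C)$. For such $c_1$, it follows that $\eps(\lambda)\ge c_1^2/(B^2\lambda)$ for all large $\lambda$. $\Box$

\medskip\noindent{\bf Proof of Theorem 3(b).} Suppose that the first alternative of Lemma 4 holds for some $m$, and take the least such $m$. Then $\eps(\lambda)\le C\eta_m$, by Lemma 4 for $m-1$ if $m\ge1$, and trivially if $m=0$. So in Section 6.2 we have $\beta=1-2^{-m}$, and the exponent is $\alpha_m$.

Otherwise $\eps(\lambda)=O(\eta_m)$ for every $m$. As $\eps(\lambda)$ is semialgebraic, this forces $\eps(\lambda)=O(1/\lambda)$. By Lemma 5, either the regret is bounded, or $\beta=1$ and the exponent is $1/2$. $\Box$

\subsection{Proof of Theorem 4}

We prove two statements for $\lambda\ge1$:
\begin{align}
\eps(\lambda)&\le3\eta_m&&\mbox{if }m\ge1\mbox{ and }S\ge S_m,\label{swub}\\
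\eps(\lambda)&\ge\eta_m/(k+1)&&\mbox{if }m\ge0\mbox{ and }S<S_{m+1}.\label{swlb}
\end{align}
If $m(S)$ is finite, they show that $\eps(\lambda)$ is of exact order $\eta_{m(S)}$. If $m(S)=\infty$, then (\ref{swub}) and Lemma 5 give $\beta=1$ as in the last proof, because $\mu^*=\max_i\mu_i$ is not affine. In both cases the theorem follows from Section 6.2.

Call a maximal set of arms at mutual distance $\rho=0$ a {\it cluster}. Apart from the initial state, the groups are the sets $Z\times\{z\}$ with $Z$ a cluster. A group cannot be entered again once it is left. The value $g(G,\mu)$ is the largest mean among the arms that can still be reached from $G$. Repeating a single arm is a class.

\medskip\noindent{\bf Proof of (\ref{swub}).}
Suppose that a $(\lambda,3\eta_m)$-obstruction exists. We follow a route through the arms and descend the tree as we go. We shall see that each exit on the route has gap at most $3\eta_m$ on the current set, so O3 always provides the next node.

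The route starts at an arm that minimizes $F_m$, and has $m$ stages. The first $m-1$ stages are covering walks that attain the minima in (\ref{Fm}). The last arm of a stage is also the first arm of the next. In stage $m$ we inspect the arms as prescribed by the minimum in (\ref{F}), and then go to the leader. When arm $j$ is inspected, its {\it score} is the infimum of $\mu_j$ over the current set. The leader is the inspected arm with the highest score, and it is unchanged in case of a tie. However the leader changes, the route costs at most $S_m\le S$.

We claim the following for each stage $r$. If arm $j$ is visited when the current set is $K_j$, and $j$ is a best arm at some point of $K_j$, then the oscillation $x$ of $\mu_j$ on $K_j$ is at most $3\eta_r$. Moreover, at the end of the stage the oscillation of $\mu^*$ on the current set is at most $3\eta_r$.

At the start, the oscillation of $\mu^*$ is at most $3\eta_0$. Suppose that it is at most $3\eta_{r-1}$ when stage $r$ begins. The function $\mu^*-\mu_j$ vanishes somewhere on $K_j$. So saturation for the class that repeats $j$ gives
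\[
\lambda x^2\le\sup_{K_j}(\mu^*-\mu_j)\le x+3\eta_{r-1}.
\]
By (\ref{eta}), $x\le1/\lambda+\sqrt3\,\eta_r\le3\eta_r$. Now let $\mu,\nu$ belong to the set at the end of the stage, and let $j$ be best at $\mu$. Both points lie in $K_j$, so $\mu^*-\nu^*\le\mu_j-\nu_j\le3\eta_r$. This proves the claim.

Before stage $m$ all arms remain reachable, so each exit on the route has gap zero. During stage $m$, the leader $\ell$ and all uninspected arms remain reachable, since the route would visit them within the budget if the leader never changed again. Let $\mu$ be in the current set, and let $j$ be best at $\mu$. If $j$ is uninspected, the next exit has gap zero at $\mu$. If $j$ has been inspected, the claim gives
\begin{equation}\label{score}
\mu^*=\mu_j\le\mbox{score}(j)+3\eta_m\le\mbox{score}(\ell)+3\eta_m\le\mu_\ell+3\eta_m.
\end{equation}
In either case the exit has gap at most $3\eta_m$, as required. At the end of the route, (\ref{score}) holds on the whole current set. So the class that repeats $\ell$ has gap at most $3\eta_m$ there, which contradicts O2. $\Box$

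\medskip\noindent{\bf Proof of (\ref{swlb}).}
Let $0<\eps<\eta_m/(k+1)$. We build a $(\lambda,\eps)$-obstruction whose root carries $[0,1]^k$. Since $S_{m+1}>0$, there are at least two clusters.

Along each branch we keep a stage $r\in\{1,\ldots,m+1\}$ and a set $U$ of arms. When the first cluster $Z$ is entered, set $r=1$ and $U=Z$. When a later cluster $Z$ is entered, add it to $U$. If this makes $U=[k]$ and $r\le m$, increase $r$ by one and reset $U$ to $Z$. At a node with $r\le m$, use the set
\[
K=\{\mu:\ 0\le\mu_i\le\eta_r\mbox{ for }i\in U,\quad0\le\mu_i\le\eta_{r-1}\mbox{ for }i\notin U\}.
\]
In stage $m+1$, the means of the arms outside $U$ range over $[0,\eta_m]$. The arms joining $U$ have their means fixed, one at a time. The $n$th of them either becomes the leader, with mean $n\eta_m/(k+1)$, or receives mean 0. The first becomes the leader. For each later arm we choose the option that attains the maximum in (\ref{F}). These sets are nested along the branch.

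If stage $r$ begins in the group $Z\times\{z\}$, then
\begin{equation}\label{inv1}
z+F_{m+2-r}(i)>S\qquad\mbox{for all }i\in Z.
\end{equation}
For $r=1$ this is the hypothesis. Suppose that the next stage begins in $Z'\times\{z'\}$. All clusters have been visited in between, and detours within a cluster are free. So $z'-z\ge H(i,j)$ for all $i\in Z$ and $j\in Z'$, and (\ref{Fm}) gives (\ref{inv1}) for stage $r+1$. In the same way, (\ref{inv1}) for $r=m+1$, (\ref{F}) and our choice of leaders give
\begin{equation}\label{inv2}
z+F(U,\ell,i)>S
\end{equation}
just after arm $i$ is fixed. Here $z$ is the amount spent, $U$ is the set of arms fixed so far, and $\ell$ is the leader.

Call an arm {\it live} if its mean is not fixed or if it is the leader. An arm that is not live is never best on $K$. Each live arm exceeds all other arms by at least $\eta_m/(k+1)$ at some point of $K$. We create a child for an exit exactly when all live arms remain reachable after it. The tree is finite, since no group can be entered twice. At every node all live arms are reachable, so $g=\mu^*$ on $K$. An exit without a child makes some live arm unreachable, and so has $\Delta_e(K)>\eps$. This proves O3.

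At every node $U\ne[k]$. For $r\le m$ this holds by construction. In stage $m+1$, the equality $U=[k]$ and (\ref{inv2}) would make the leader unreachable, although it was live on entry to the group.

Finally, the initial state has no class, and a class $v$ in any later group plays only arms of $U$. If $r\le m$, then $D_v(K)=\eta_r$ and $\Delta_v(K)\ge\eta_{r-1}=\lambda\eta_r^2$. If $r=m+1$, then $D_v(K)=0$ and $\Delta_v(K)\ge\eta_m/(k+1)$. In both cases O2 holds. $\Box$

\section{Appendix}

\subsection{Proof of Lemma 1}

(a) Divide $\cS$ into blocks. These are the state sets of the maximal end components contained in $F$, and the remaining single states. Call an action of $F$ {\it transient} if it belongs to none of these end components. The other actions of $F$ do not change the block.

Every nonempty collection $X$ of blocks contains a block all of whose transient actions, if any, can lead out of $X$. Otherwise each block of $X$ has a transient action that stays in $X$. Consider the graph formed by these actions and by the end components of the blocks in $X$. A closed strongly connected component of this graph gives an end component in $F$ that contains a transient action, which is impossible.

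By removing such blocks one at a time, we rank the blocks so that each transient action leads to a lower rank with probability at least $p_*$. The rank cannot fall $|\cS|$ times in succession. So from any history, with probability at least $p_*^{|\cS|}$, fewer than $|\cS|$ further transient actions are played before an action outside $F$. Their expected number is therefore at most $|\cS|p_*^{-|\cS|}$.

(b) Call a play {\it early} if its action has been played fewer than $n$ times before. There are at most $n|\cE|$ early plays, and $\sigma$, if finite, is the time of one of them. The other plays before $\sigma$ form at most $n|\cE|+1$ stretches. During a stretch, the set $F$ of actions already played at least $n$ times is fixed, and only actions of $F$ are used. No class containing $e$ lies in $F$, so no end component in $F$ contains $e$. By (a), the conditional expected number of plays of $e$ in the stretch is at most $C$. The expected total is at most $n+C(n|\cE|+1)$. $\Box$

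\subsection{Proof of Lemma 2}

We suppress $\theta$ and write $p_ef=\sum_sp_e(s)f(s)$. Let $G$ be the state set of a maximal end component. Its internal actions form a communicating decision process, whose optimal average reward $\bar g$ is at most $g(G)$. The optimality equation of a communicating process has a solution (Puterman, 1994, Chapters 8 and 9). So there is a function $h$ on $G$ with
\[
\bar g+h(s(e))\ge r_e+p_eh\qquad\mbox{for all internal actions $e$ of $G$.}
\]
In particular $h(s(e))\ge p_eh-1$. Hence $h(s')-h(s)$ is at most the least expected travel time from $s$ to $s'$, and we may assume that $0\le h\le C$. Put $h=0$ on the remaining states, and define for every action
\[
a_e=g(s(e))-r_e+h(s(e))-p_eh.
\]
Then $|a_e|\le C$, and $a_e\ge0$ for internal $e$. Let $\pi_v$ be the stationary distribution on the actions of a class $v$. Then $\sum_{e\in v}\pi_v(e)a_e=\Delta_v$ and $c\le\pi_v(e)\le1$. This proves (\ref{av}).

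Set $\Delta_e=0$ for internal $e$. Then $Eg(s_{t+1})=Eg(s_t)-E\Delta_{e_t}$. Summing over $t$, and telescoping the terms in $h$, we get
\[
Tg(s_1)-E\sum_{t=1}^Tr_{e_t}=E\sum_{t=1}^T\{a_{e_t}+(T-t)\Delta_{e_t}\}-h(s_1)+Eh(s_{T+1}).
\]
By Lemma 1(a), the terms $a_{e_t}$ that come from exits contribute at most $C$ in absolute value. So the left side differs from $E\sum_tL_t$ by at most $C$. As $L_t\ge0$, it follows that $V_T\le Tg(s_1)+C$.

Under a deterministic stationary policy that attains $g$ at every state, each exit has gap zero. Each recurrent class has $\Delta_v=0$, and so has no loss, by (\ref{av}). A recurrent class is reached in expected time at most $C$. Hence $E\sum_tL_t\le C$ for this policy, and $V_T\ge Tg(s_1)-C$. Now (\ref{dec}) follows. $\Box$

\subsection{Proof of Theorem 1}

We may assume that $\eps(\lambda)>0$. Let $0<\eps<\eps(\lambda)$, and take a reduced $(\lambda,\eps)$-obstruction. For each node $x$, choose a point $\theta_x\in K_x$. For each exit $e$ from $G_x$ with $\Delta_e(K_x)\le\eps$, designate one child as in O3.

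Let $A$ be a large constant, fixed below. Put $A_1=2|\cS|(A|\cE|+2)$ and $n=\lfloor T/A_1\rfloor$. We may assume that $n\ge1$, since otherwise (\ref{lb}) holds for a suitable $C$. For the classes $v$ and the internal actions $e$ of $G_x$, define
\[
n_{x,v}=\min\{\lceil\lambda/\Delta_v(K_x)\rceil,\ n\},\qquad n_{x,e}=\max_{v\ni e}n_{x,v}.
\]
By (\ref{sat}) and $D_v\le1$,
\begin{equation}\label{info}
n_{x,v}D_v(K_x)^2\le2.
\end{equation}

\noindent{\it The reference experiment.} Fix a strategy $\phi$. We run it while keeping track of a current node, starting at the root. While the node is $x$, signals and transitions are generated with the parameter $\theta_x$. Call the resulting law $Q$. Plays are counted afresh at each node. The visit to $x$ ends as soon as one of the following happens, with priority given to the first.
\begin{itemize}
\item[(1)] An internal action $e$ has been played more than $An_{x,e}$ times. The experiment fails.
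\item[(2)] All actions of some class $v$ have been played at least $n_{x,v}$ times. The experiment stops with outcome $(x,v)$, ties being broken by a fixed rule.
\item[(3)] An exit $e$ with $\Delta_e(K_x)>\eps$ is played. The experiment stops with outcome $(x,e)$.
\item[(4)] Another exit is played. If it leads to the group of its designated child, that child becomes the current node. Otherwise the experiment fails.
\end{itemize}
A visit lasts at most $(A|\cE|+2)n$ steps, and a branch has at most $|\cS|$ nodes. So the experiment ends at a stopping time $\tau\le T/2$.

Apply Lemma 1(b) to $e$, with $n_{x,e}$ in place of $n$. Because of (2), the visit ends no later than $\sigma$. By Markov's inequality, the conditional probability that a visit ends by (1) is at most $C|\cE|/A$. Choose $A$ to make this at most $1/2$. In case (4), the designated child is reached with conditional probability at least $p_*$. Thus each visit avoids failure with conditional probability at least $p_*/2$, and the experiment has an outcome with probability at least $(p_*/2)^{|\cS|}$. The number of possible outcomes is at most $C$. Hence there is one outcome, at a node $x$, whose event $\Omega$ satisfies $Q(\Omega)\ge c$.

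\medskip\noindent{\it The choice of $\theta$.} If the outcome is $(x,v)$, choose $\theta\in K_x$ with $\Delta_v(\theta)\ge\Delta_v(K_x)/2$. By (\ref{av}), on $\Omega$ the losses at $\theta$ satisfy
\[
\sum_tL_t\ge n_{x,v}\Delta_v(\theta)\ge\tfrac12\min\{\lambda,n\eps\}.
\]
If the outcome is $(x,e)$, choose $\theta\in K_x$ with $\Delta_e(\theta)>\eps$. Then $\sum_tL_t\ge T\eps/2$ on $\Omega$. In both cases, (\ref{dec}) gives
\begin{equation}\label{last}
R_T(\phi,\theta)\ge c\,P_\theta(\Omega)\min\{\lambda,T\eps\}-C.
\end{equation}

\noindent{\it The change of measure.} For $t\le\tau$, let $y_t$ be the current node. Let $Z_t$ be the likelihood ratio of the $t$th signal and transition under $\theta_{y_t}$, relative to $\theta$. For normal laws with identity covariance whose means differ by $u$, the likelihood ratio has second moment $e^{\|u\|_2^2}$. For transition laws $p'$ and $p$ with the same support, the second moment is $1+\sum_s(p'(s)-p(s))^2/p(s)$. So, given the past and the action $e_t$, the conditional expectation of $Z_t^2$ under $P_\theta$ is at most $e^{I_t}$, where
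\[
I_t=(d+|\cS|/p_*)\,\|m_{e_t}(\theta_{y_t})-m_{e_t}(\theta)\|_\infty^2 .
\]
It follows that $\prod_{t\le j\wedge\tau}Z_t^2e^{-I_t}$, $j\ge0$, is a supermartingale under $P_\theta$.

On $\Omega$, each node $y$ visited satisfies $y\preceq x$, so both $\theta$ and $\theta_y$ belong to $K_y$. During the visit to $y$, each internal action $e$ is played at most $An_{y,e}$ times, and at most one exit is played. By (\ref{info}), on $\Omega$,
\[
\sum_{t\le\tau}I_t\le I:=(d+|\cS|/p_*)\,|\cS|\,(2A|\cE|+1).
\]
The Cauchy--Schwarz inequality now gives
\[
Q(\Omega)^2=\Big(E_\theta\Big[{\bf 1}_\Omega\prod_{t\le\tau}Z_t\Big]\Big)^2
\le P_\theta(\Omega)\,E_\theta\Big[{\bf 1}_\Omega\prod_{t\le\tau}Z_t^2\Big]\le e^IP_\theta(\Omega).
\]
Hence $P_\theta(\Omega)\ge c$. Substitute this in (\ref{last}), take the infimum over $\phi$, and let $\eps\uparrow\eps(\lambda)$. $\Box$

\begin{thebibliography}{99}

\bibitem{} Agarwal, A., Khanna, S. and Patil, P. (2022). A sharp memory-regret trade-off for multi-pass streaming bandits. {\it Conference on Learning Theory}.

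\bibitem{} Bart\'ok, G., Foster, D. P., P\'al, D., Rakhlin, A. and Szepesv\'ari, C. (2014). Partial monitoring: classification, regret bounds, and algorithms. {\it Math. Oper. Res.} {\bf 39}.

\bibitem{} Bochnak, J., Coste, M. and Roy, M.-F. (1998). {\it Real Algebraic Geometry}. Springer.

\bibitem{} Cesa-Bianchi, N., Dekel, O. and Shamir, O. (2013). Online learning with switching costs and other adaptive adversaries. {\it Advances in Neural Information Processing Systems} {\bf 26}.

\bibitem{} Chan, H. P., Fuh, C.-D. and Hu, I. (2007). Optimal strategies for a class of sequential control problems with precedence relations. {\it Ann. Statist.} {\bf 35}.

\bibitem{} de Alfaro, L. (1997). {\it Formal Verification of Probabilistic Systems}. Ph.D. thesis, Stanford University.

\bibitem{} Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, II. {\it Ann. Statist.} {\bf 19}.

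\bibitem{} Foster, D. J., Kakade, S. M., Qian, J. and Rakhlin, A. (2021). The statistical complexity of interactive decision making. arXiv:2112.13487.

\bibitem{} Gao, Z., Han, Y., Ren, Z. and Zhou, Z. (2019). Batched multi-armed bandits problem. {\it Advances in Neural Information Processing Systems} {\bf 32}.

\bibitem{} Hu, I. and Wei, C. Z. (1989). Irreversible adaptive allocation rules. {\it Ann. Statist.} {\bf 17}.

\bibitem{} Jaksch, T., Ortner, R. and Auer, P. (2010). Near-optimal regret bounds for reinforcement learning. {\it J. Mach. Learn. Res.} {\bf 11}.

\bibitem{} Kirschner, J., Lattimore, T. and Krause, A. (2023). Linear partial monitoring for sequential decision-making: algorithms, regret bounds and applications. arXiv:2302.03683.

\bibitem{} Lai, T. L. and Robbins, H. (1985). Asymptotically efficient adaptive allocation rules. {\it Adv. in Appl. Math.} {\bf 6}.

\bibitem{} Lattimore, T. and Szepesv\'ari, C. (2019). Cleaning up the neighborhood: a full classification for adversarial partial monitoring. {\it Algorithmic Learning Theory}. arXiv:1805.09247.

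\bibitem{} Ortner, R. (2010). Online regret bounds for Markov decision processes with deterministic transitions. {\it Theoret. Comput. Sci.} {\bf 411}.

\bibitem{} Perchet, V., Rigollet, P., Chassang, S. and Snowberg, E. (2016). Batched bandit problems. {\it Ann. Statist.} {\bf 44}.

\bibitem{} Puterman, M. L. (1994). {\it Markov Decision Processes}. Wiley.

\bibitem{} Simchi-Levi, D. and Xu, Y. (2019). Phase transitions and cyclic phenomena in bandits with switching constraints. {\it Advances in Neural Information Processing Systems} {\bf 32}.

\bibitem{} Simchi-Levi, D. and Xu, Y. (2023). Phase transitions in bandits with switching constraints. {\it Management Sci.} {\bf 69} 7182--7201. arXiv:1905.10825.

\end{thebibliography}
\end{document}
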